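# Brauer classes of representations of reductive $p$-adic groups and their enhanced Langlands parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any connected reductive group over a $p$-adic field. We attach a Brauer class to every enhanced Langlands parameter $(\varphi,\eta)$ of $G$ and prove that it governs the Schur algebras in a supercuspidal $L$-packet. Suppose that $\pi$ has supercuspidal Fargues–Scholze parameter $\varphi$ and central character of finite order, and that $\pi'$ occurs with multiplicity $m$ in $\mathrm{Act}_\eta\pi$. Then $m$ kills
$$o(\pi')-o(\pi)+o(\varphi,\eta)-\epsilon(\eta)[B_{p,\infty}],$$
where $\epsilon(\eta)$ is a parity, and $m=\pm1$ if $\eta$ is a character. At the finite places we prove a version for arbitrary parameters. The case of $\mathrm{GL}_n$ is a conjecture of Xu, for central characters of finite order. For odd orthogonal and odd unitary groups we find the field of rationality and the Schur algebra of every member of every supercuspidal packet. For instance, the split group $\mathrm{SO}_7(\mathbb Q_2)$ has a supercuspidal representation with rational character whose Schur algebra is ramified exactly at $2$ and $3$.

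## 1. Introduction

Can the fields of definition of a representation of a $p$-adic group be read from its Langlands parameter? Let $K$ be a finite extension of $\mathbb Q_p$, and let $\pi$ be an irreducible representation of a reductive group over $K$ whose character takes values in a number field $E$. The extensions of $E$ over which $\pi$ has a model are the splitting fields of a class $o_E(\pi)\in\mathrm{Br}(E)$. Take a supercuspidal representation of $\mathrm{GL}_n(K)$, with transfer $\rho$ to the division algebra of invariant $1/n$ and with parameter $\varphi$, and put $\tau=\varphi\otimes|\cdot|^{-(n-1)/2}$. Xu [Xu] conjectured, and proved in depth zero, that
$$o_E(\rho)+o_E(\tau)=(n-1)\,\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}],\tag{1.1}$$
where $B_{p,\infty}$ is the rational quaternion algebra ramified at $p$ and $\infty$.

For a general group an $L$-packet has several members, and the dual group has no preferred representation from which to form $\tau$. We attach a Brauer class to each enhanced parameter $(\varphi,\eta)$ instead. For every connected reductive group, if $\eta$ carries a member $\pi$ of a supercuspidal packet to a member $\pi'$, the formula is
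$$o_E(\pi')-o_E(\pi)+o_E(\varphi,\eta)=\epsilon(\eta)\,\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}].\tag{1.2}$$
For central characters of finite order, we prove (1.2) when $\eta$ is a character. For general $\eta$ we prove it after multiplication by the multiplicity of $\pi'$, which is expected to be one when $\pi$ is generic.

The quaternion algebra has a geometric source. The three objects on the left of (1.2) occur together in the cohomology of a space of local shtukas, and this cohomology comes from a motive over $\overline{\mathbb F}_p$. The Frobenius eigenvalues of the motive are those of the $\epsilon(\eta)$-th tensor power of $H^1$ of a supersingular elliptic curve, and $B_{p,\infty}$ is the endomorphism algebra of that curve.

### 1.1. Fields of rationality and Brauer classes

Let $\mathbb F_q$ be the residue field of $K$, let $k=\overline{\mathbb F}_q$, and let $W$ be the Weil group of $K$. We fix a geometric Frobenius element $\mathrm{Fr}$, give it degree $1$, and put $|w|=q^{-\deg w}$. Half powers of $q$ are positive. A *simple module* of a $\mathbb Q$-algebra $\mathcal A$ means a finite-dimensional simple $\mathcal A\otimes\mathbb C$-module.

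**Definition 1.1** (cf. [Suz], [Xu, Definition 1.3])**.** The *field of rationality* $\mathbb Q(X)$ of a simple module $X$ is generated by the traces of the elements of $\mathcal A$. For $\mathbb Q(X)\subseteq E\subseteq\mathbb C$, the *image algebra* $A_X$ is the image of $\mathcal A\otimes E$ in $\mathrm{End}(X)$. It is central simple over $E$ of degree $\dim X$ [Xu, Lemma 2.2], and we write $o_E(X)$ for its class.

Fix a connected reductive group $G$ over $K$. By a *representation* we mean a basic class $b\in B(G)$ together with an irreducible smooth complex representation $\pi$ of the inner form $G_b(K)$. We define $\mathbb Q(\pi)$ and $o_E(\pi)$ from the simple module $\pi^J$ of the rational Hecke algebra, for any compact open subgroup $J$ with $\pi^J\ne0$. Then $\pi$ has a model over $E$ exactly when $o_E(\pi)=0$.

Let $\hat G$ be the split pinned dual group over $\mathbb Q$, and let ${}^LG=\hat G\rtimes\Gamma$ with $\Gamma$ a finite quotient of $W$. Let $\delta$ be the sum of the positive roots of $G$, viewed as a cocharacter of $\hat G$, and put $z=\delta(-1)\in Z(\hat G)^\Gamma$. A representation on which $z$ acts by $(-1)^\epsilon$, with $\epsilon\in\{0,1\}$, has *parity* $\epsilon$.

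A *parameter* is a semisimple $L$-parameter $\varphi\colon W\to{}^LG(\mathbb C)$. Its centralizer $S_\varphi\subseteq\hat G(\mathbb C)$ is reductive, and $\varphi$ is *supercuspidal* if $S_\varphi/Z(\hat G)^\Gamma$ is finite. An *enhanced parameter* is a pair $(\varphi,\eta)$ with $\eta$ an irreducible algebraic representation of $S_\varphi$. We write $\epsilon(\eta)$ for the parity of $\eta$.

**Definition 1.2.** Let $V$ be a representation of $\hat G$ over $\mathbb Q$ of parity $\epsilon$. An *excursion datum* $x$ for $V$ consists of

- a representation $U$ of $({}^LG)^s$ over $\mathbb Q$, for some $s\geq1$;
- integers $d_1,\dots,d_s$ with sum $\epsilon$, such that the $i$-th copy of $z$ acts on $U$ by $(-1)^{d_i}$;
- maps $\alpha\colon V\to U$ and $\beta\colon U\to V$, equivariant for the diagonal $\hat G$;
- elements $w_1,\dots,w_s\in W$.

Its value at a parameter $\varphi$ is
$$x(\varphi)=\prod_i|w_i|^{-d_i/2}\cdot\beta\circ\big(\varphi(w_1),\dots,\varphi(w_s)\big)\circ\alpha\ \in\ \mathrm{End}_{S_\varphi}(V_{\mathbb C}).$$
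Let $R_V$ be the free associative $\mathbb Q$-algebra on these data. It acts on
$$X_V(\varphi,\eta)=\mathrm{Hom}_{S_\varphi}(\eta,V_{\mathbb C}).$$
We define $\mathbb Q(\varphi,\eta)$ and $o_E(\varphi,\eta)$ to be the field of rationality and the class of this module, for any $V$ that contains $\eta$.

Lemma 2.3 shows that the module is simple and that the choice of $V$ does not matter. The factors $|w_i|^{-d_i/2}$ generalize the half twist in $\tau$, as in the $C$-group of Buzzard and Gee [BG].

### 1.2. History

Prasad and Ramakrishnan asked how the Schur algebra of a discrete series representation of an inner form of $\mathrm{GL}_n$ is related to that of its parameter [PR, §6]. They settled the real places by a global argument. Mieda later obtained such signs from Poincaré duality on the Lubin–Tate tower [Mie], an approach suggested by Fargues.

Suzuki used the $\ell$-adic cohomology of the same tower at the finite places not above $p$ [Suz]. Xu found the term $B_{p,\infty}$ by explicit computation. Xu also showed that a hypothetical realization on an isocrystal would explain it [Xu, Appendix B], and asked whether $p$-adic cohomology computes the invariants above $p$ [Xu, Question 6.1]. All of this work concerns inner forms of $\mathrm{GL}_n$.

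For finite reductive groups, Ohmori [Ohm] and Lusztig [Lus] studied Schur indices through the cohomology of Deligne–Lusztig varieties. The rule that slopes give the invariants above $p$ goes back to Tate [Tat]. For general $p$-adic groups, Scholze proved with motivic sheaves that the parameters of Fargues and Scholze are independent of $\ell$ [Sch2], and his formalism is our main tool. Abe and Ohara describe a different obstruction, the twisting class of a complex supercuspidal block, in terms of parameters [AO]. We know of no earlier formula for the Schur algebras in the $L$-packets of a general group.

### 1.3. The formula and a first example

Fargues and Scholze attach a parameter $\varphi$ to each representation $\pi$ [FS]. Their spectral action attaches to each $\eta$ a functor $\mathrm{Act}_\eta$ on sheaves on $\mathrm{Bun}_G$ with parameter $\varphi$ (§2.3). We write $m_\eta(\pi,\pi')$ for the multiplicity of $\pi'$ in the Euler characteristic of $\mathrm{Act}_\eta\pi$. For $\varphi$ supercuspidal and $\pi$ generic, they conjecture that $\eta\mapsto\mathrm{Act}_\eta\pi$ is the internal parametrization of the packet [FS, §X.2].

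For $\mathrm{GL}_n$ and the identity character $\eta$ of $S_\varphi=\mathbb C^\times$, we have $\pi'=\rho$ and $o_E(\varphi,\eta)=o_E(\tau)$, and (1.2) becomes (1.1); see §6.2. The next example has no counterpart for $\mathrm{GL}_n(K)$, whose supercuspidal representations are generic and have models over their fields of rationality.

**Example 1.3.** The split group $\mathrm{SO}_7(\mathbb Q_2)$ has a supercuspidal representation $\pi'$ with $\mathbb Q(\pi')=\mathbb Q$ whose class is that of the quaternion algebra $(-3,2)_{\mathbb Q}$. Thus $\pi'$ has a model over $\mathbb R$, but none over $\mathbb Q$, $\mathbb Q_2$ or $\mathbb Q_3$. We prove this in §6.4.

### 1.4. Results

Our first theorem is (1.2). It makes no assumption on $G$ or $p$.

**Theorem A.** *Let $\pi$ have central character of finite order and supercuspidal parameter $\varphi$, and let $\eta$ be an irreducible representation of $S_\varphi$.*

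*(i) Suppose that $m=m_\eta(\pi,\pi')\neq0$. Then $\mathbb Q(\pi)$, $\mathbb Q(\pi')$ and $\mathbb Q(\varphi,\eta)$ are number fields, and for every number field $E$ containing them,*
$$m\cdot\Big(o_E(\pi')-o_E(\pi)+o_E(\varphi,\eta)-\epsilon(\eta)\,\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}]\Big)=0\quad\text{in }\mathrm{Br}(E).$$

*(ii) If $\eta$ is a character, then $\mathrm{Act}_\eta\pi$ is a shift of a single representation $\pi'$, and (1.2) holds for $E=\mathbb Q(\pi)\,\mathbb Q(\varphi,\eta)$.*

At the finite places the parameter need not be supercuspidal. For sufficiently divisible $t$, the element $\varphi(\mathrm{Fr}^t)$ is central in $S_\varphi$, so it acts on $\eta$ by a scalar. For a place $v\mid p$ of a number field containing $\mathbb Q(\varphi,\eta)$, we define the *slope*
$$s_v(\varphi,\eta)=\frac{\epsilon(\eta)}2+\frac{v\big(\eta(\varphi(\mathrm{Fr}^t))\big)}{v(q^t)}.$$
We let $\sigma\in\mathrm{Aut}(\mathbb C)$ act on enhanced parameters by
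$${}^\sigma\varphi(w)=z^{e(\sigma)\deg w}\,\sigma(\varphi(w)),\qquad{}^\sigma\eta=\sigma\circ\eta\circ\sigma^{-1},\qquad\text{where }\sigma(\sqrt q)=(-1)^{e(\sigma)}\sqrt q .$$

**Theorem B.** *Let $\pi$ be any representation whose central character has finite order and whose field of rationality is a number field. Let $\varphi$ be its parameter, and put $m=m_\eta(\pi,\pi')$.*

*(i) The integer $m$ is independent of $\ell$. For $\sigma\in\mathrm{Aut}(\mathbb C)$, the parameter of ${}^\sigma\pi$ is ${}^\sigma\varphi$, and $m_{{}^\sigma\eta}({}^\sigma\pi,{}^\sigma\pi')=m$.*

*(ii) Suppose that $m\ne0$. Then $\mathbb Q(\pi')$ and $\mathbb Q(\varphi,\eta)$ are number fields. Let $E$ be a number field containing them and $\mathbb Q(\pi)$, and put $\kappa=o_E(\pi')-o_E(\pi)+o_E(\varphi,\eta)$. Then in $\mathbb Q/\mathbb Z$,*
$$m\cdot\mathrm{inv}_v\kappa=0\quad(v\nmid p\infty),\qquad m\cdot\big(\mathrm{inv}_v\kappa+[E_v:\mathbb Q_p]\,s_v(\varphi,\eta)\big)=0\quad(v\mid p).$$

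Suppose that $G$ is quasi-split with a rational Whittaker datum, for instance adjoint, and that $\pi$ is generic. Then $o_E(\pi)=0$, and (1.2) computes $o_E(\pi')$ from the enhanced parameter alone (Corollary 6.2).

For classical groups the answer is explicit. Let $G$ be the split group $\mathrm{SO}_{n+1}$ with $n$ even and $K'=K$, or the unitary group in an odd number $n$ of variables for a quadratic extension $K'/K$. A supercuspidal parameter gives an $n$-dimensional representation $\varphi_1\oplus\dots\oplus\varphi_r$ of $W_{K'}$ with distinct irreducible summands, and $S_\varphi=\{\pm1\}^r$. Put $\tau_i=\varphi_i\otimes|\cdot|^{-(n-1)/2}$. For $I\subseteq\{1,\dots,r\}$, let $\eta_I$ be the product of the coordinates in $I$. Let $\pi$ be the generic member of the packet, and let $\pi_I$ be $\mathrm{Act}_{\eta_I}\pi$ with its shift removed.

**Theorem C.** *The $\pi_I$ are the $2^r$ members of the Vogan packet of $\varphi$. The field $E=\mathbb Q(\pi_I)$ is the fixed field of the automorphisms of $\mathbb C$ that preserve both $\{\tau_1,\dots,\tau_r\}$ and $\{\tau_i:i\in I\}$. With $E_i=E\,\mathbb Q(\tau_i)$,*
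$$o_E(\pi_I)+\sum_{i}\mathrm{cores}_{E_i/E}\,o_{E_i}(\tau_i)=|I|\,(n-1)\,\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}],$$
*where $i$ runs over representatives of the orbits of $\mathrm{Aut}(\mathbb C/E)$ on $I$.*

Theorem C and Example 1.3 use the endoscopic classification and share its dependence on the twisted weighted fundamental lemma. Theorems A and B do not use it.

### 1.5. Method and open questions

An algebra acting on a motive over $k$ acts on all its realizations with the same traces. The $\ell$-adic realizations then control the invariants away from $p$, and the crystalline realization controls those above $p$, provided that the Frobenius of the motive is known. We apply this to a Hecke translate of a rational form of $\pi$.

Two further steps are needed. The first is to isolate $\eta$ by operators defined over $\mathbb Q$. For this we use the excursion operators of V. Lafforgue [Laf] with values in $\mathrm{End}(V)$, in the spirit of Lafforgue and Zhu [LZ]. The second is to identify the Frobenius of the motive, which lives over $k$, with an element of $W$. At the real places we follow Mieda's idea, with Verdier duality on $\mathrm{Bun}_G$.

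We do not remove the factor $m$ when $\dim\eta>1$, and we treat the real places only for supercuspidal parameters.

### 1.6. Organization

Section 2 treats the class of an enhanced parameter and the functors $\mathrm{Act}_\eta$. Section 3 concerns motives over $k$. Section 4 proves Theorem B, and Section 5 proves Theorem A. Section 6 contains the applications, and Section 7 states open questions.

## 2. Brauer classes of enhanced parameters

This section justifies Definition 1.2 and expresses $m_\eta(\pi,\pi')$ as the multiplicity of a simple module.

### 2.1. The Brauer class of a simple module

**Lemma 2.1.** *Let $X$ and $X'$ be simple modules of $\mathcal A$ and $\mathcal A'$ with traces in $E$.*

*(i) We have $o_E(X\boxtimes X')=o_E(X)+o_E(X')$.*

*(ii) For a nonzero idempotent $e\in A_X$, the algebra $eA_Xe$ has class $o_E(X)$.*

*(iii) Let $F\supseteq E$ be a field and $P$ a finite-dimensional $\mathcal A\otimes F$-module. The multiplicity of $X$ in $P\otimes_F\overline F$ kills the image of $o_E(X)$ in $\mathrm{Br}(F)$.*

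*Proof.* The surjection $A_X\otimes_EA_{X'}\to A_{X\boxtimes X'}$ has simple source, which gives (i). Part (ii) is Morita equivalence. For (iii), a composition factor of $P$ that contains $X$ over $\overline F$ is the simple module of $A_X\otimes_EF$. In that module the multiplicity of $X$ is the index of $A_X\otimes_EF$. ∎

By (ii), the class $o_E(\pi)$ does not depend on $J$. The next lemma replaces $\pi$ by a representation over $\mathbb Q$.

**Lemma 2.2.** *Suppose that $\mathbb Q(\pi)$ is a number field. There is an admissible representation $\Pi$ of finite length over $\mathbb Q$, with endomorphism algebra $\Delta$, such that*
$$\Pi\otimes\mathbb C=\bigoplus_{\pi_1}\pi_1\boxtimes Y_{\pi_1}.$$
*Here $\pi_1$ runs over the distinct conjugates of $\pi$, and the $Y_{\pi_1}$ are distinct simple modules of $\Delta$. Moreover ${}^\sigma Y_\pi=Y_{{}^\sigma\pi}$ and $o_E(Y_\pi)=-o_E(\pi)$.*

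*Proof.* Take a model of $\pi$ over a number field that splits its class, and view it over $\mathbb Q$. Its complexification is a direct sum of conjugates of $\pi$, which gives the decomposition and the action of $\sigma$. The module $\pi^J\boxtimes Y_\pi$ occurs once in $\Pi^J\otimes\mathbb C$, so Lemma 2.1(i) and (iii) give the last assertion. ∎

### 2.2. Excursion data

**Lemma 2.3.** *If $X_V(\varphi,\eta)\ne0$, it is a simple module of $R_V$, and it determines the conjugacy class of $(\varphi,\eta)$. Its conjugate by $\sigma$ is $X_V({}^\sigma\varphi,{}^\sigma\eta)$. Its field of rationality and its class are independent of $V$.*

*Proof.* Consider finitely many nonconjugate parameters $\varphi_j$. They factor through a common finitely generated discrete quotient of $W$. Choose $w_1,\dots,w_s$ generating it. The $\hat G$-orbits of the tuples $(\varphi_j(w_i))_i$ in $({}^LG)^s$ are closed and disjoint, with stabilizers $S_{\varphi_j}$. Since $\hat G$ is reductive, evaluation maps the space of equivariant regular functions $f\colon({}^LG)^s\to\mathrm{End}(V_{\mathbb C})$ onto $\prod_j\mathrm{End}_{S_{\varphi_j}}(V_{\mathbb C})$.

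For such an $f$, the function $(g_0,g)\mapsto g_0f(g_0^{-1}g)$ on $\hat G\times({}^LG)^s$ is equivariant for left and right translation by the diagonal $\hat G$. Extend it by zero to $({}^LG)^{s+1}$. By the Peter–Weyl theorem it is a linear combination of functions $\beta\circ(g_0,g)\circ\alpha$, with $U$, $\alpha$ and $\beta$ defined over $\mathbb Q$. Decompose $U$ under the copies of $z$ and put $w_0=1$. This shows that $R_V\otimes\mathbb C$ maps onto $\prod_j\mathrm{End}_{S_{\varphi_j}}(V_{\mathbb C})$, which proves the first assertion.

The second assertion follows from $\sigma(x(\varphi))=x({}^\sigma\varphi)$. Hence the field of rationality is the fixed field of the stabilizer of the conjugacy class of $(\varphi,\eta)$, and it does not depend on $V$.

Finally, let $V'$ have the same parity as $V$. The projector of $V\oplus V'$ onto $V$ is the value of a datum with $w_1=1$. The image algebra for $V$ lies in the corresponding corner of the image algebra for $V\oplus V'$. The two have the same dimension, so they are equal, and Lemma 2.1(ii) applies. ∎

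### 2.3. The functors $\mathrm{Act}_\eta$

Fix $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $i_b$ be the inclusion of the stratum $\mathrm{Bun}_G^b$, and identify $\pi$ with the sheaf $i_{b!}\pi$.

We use the following results of [FS, §§IX.2, X.1]. A representation $U$ of $({}^LG)^s$ gives a Hecke operator $T_U$ on $D_{\rm lis}(\mathrm{Bun}_G,\overline{\mathbb Q}_\ell)$ with an action of $W^s$. The underlying functor depends only on the restriction of $U$ to the diagonal $\hat G$, and it preserves compact objects and universally locally acyclic (ULA) objects. These operators extend to an action of the perfect complexes on the stack $[\mathcal Z/\hat G]$ of $L$-parameters, in which the bundle $\mathcal V$ attached to $V$ acts by $T_V$.

In particular, an excursion datum $x$ acts on $T_V$ by
$$\prod_i|w_i|^{-d_i/2}\cdot T_\beta\circ(w_i)_i\circ T_\alpha.\tag{2.1}$$
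This operator comes from an endomorphism of $\mathcal V$ whose value at $\varphi$ is $x(\varphi)$.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O(\mathcal Z)^{\hat G}$ at $\varphi$. Let $\mathcal C_\varphi$ be the category of compact ULA objects killed by a power of $\mathfrak m$. It contains the representations with parameter $\varphi$, it is stable under the Hecke operators, and the stalks of its objects have cohomology of finite length.

Consider the tensor category with objects $V$ and morphisms the $\mathfrak m$-adic completions of $\mathrm{Hom}(\mathcal V,\mathcal V')$, and let $\mathcal P$ be its idempotent completion. It acts on $\mathcal C_\varphi$. Evaluation at $\varphi$ is a tensor functor $\mathcal P\to\mathrm{Rep}(S_\varphi)$, which is full because the orbit of $\varphi$ is closed.

An endomorphism of $\mathcal V$ that vanishes at $\varphi$ is nilpotent modulo $\mathfrak m$, by the Cayley–Hamilton theorem. So the kernel of evaluation on each endomorphism ring is its radical. Idempotents therefore lift, and the functor is bijective on isomorphism classes.

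We let $\mathrm{Act}_\eta$ be the action of the object of $\mathcal P$ that lifts $\eta$, as in [FS, §X.2]. Then $\mathrm{Act}_\eta\circ\mathrm{Act}_{\eta'}\cong\mathrm{Act}_{\eta\otimes\eta'}$. For $\pi'$ on $G_{b'}(K)$ we put
$$m_\eta(\pi,\pi')=\sum_j(-1)^j\,\big[H^j(i_{b'}^*\mathrm{Act}_\eta\pi):\pi'\big].$$

**Lemma 2.4.** *Suppose that $V$ contains $\eta$ and that $\pi'^J\neq0$. Then $m_\eta(\pi,\pi')$ is the alternating sum of the multiplicities of $X_V(\varphi,\eta)\boxtimes\pi'^J$ in $H^j(i_{b'}^*T_V\pi)^J$. This remains true if in (2.1) the $w_i$ act through the associated Weil–Deligne action.*

*Proof.* The multiplicity of a simple module of $\mathrm{End}_{\mathcal P}(V)$ is measured by the image of a corresponding primitive idempotent. For $X_V(\varphi,\eta)$, this idempotent cuts out $\mathrm{Act}_\eta$ from $T_V$. The algebra $R_V\otimes\mathbb C$ maps onto the semisimple quotient of $\mathrm{End}_{\mathcal P}(V)$, so it sees the same composition factors.

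Passing to the Weil–Deligne action multiplies each $w_i$ by the exponential of a multiple of the monodromy operator. This operator vanishes at $\varphi$, so (2.1) changes by an element of the radical. ∎

**Lemma 2.5.** *Let $\pi$ and $\varphi$ be as in Theorem A.*

*(i) The image of $\varphi$ is finite.*

*(ii) The objects of $\mathcal C_\varphi$ are supported on basic strata. Their irreducible constituents are supercuspidal, with central characters of finite order, and their fields of rationality are number fields.*

*(iii) If $\eta$ is a character, then $\mathrm{Act}_\eta\pi$ is a shift of a representation.*

*Proof.* (i) For sufficiently divisible $t$, the element $\varphi(\mathrm{Fr}^t)$ lies in $(Z(\hat G)^\Gamma)^\circ$. This torus is isogenous to the dual of the maximal split central torus of $G$. By compatibility with central characters [FS, Theorem I.9.6], the image of $\varphi(\mathrm{Fr}^t)$ in that dual torus has finite order.

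(ii) The parameter of a constituent on a nonbasic stratum, or of a non-supercuspidal constituent, factors through a proper Levi subgroup [FS, §IX.7]. The central characters have finite order by (i) and the same compatibility. Only finitely many supercuspidal representations have a given central character and a vector fixed by a given $J$, so each constituent has finitely many conjugates.

(iii) The functor $\mathrm{Act}_\eta$ is invertible. So $A=\mathrm{Act}_\eta\pi$ has only scalar endomorphisms and no self-extensions of negative degree. In particular it is indecomposable. There are no extensions between distinct supercuspidal representations, so $A$ lives on one stratum and all its constituents are isomorphic to one $\pi'$.

There is then a nonzero map, through $\pi'$, from the top cohomology of $A$ to its bottom cohomology. This would give a self-extension of negative degree unless $A$ is concentrated in one degree. In that case it gives a non-scalar endomorphism unless $A$ has length one. ∎

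## 3. Brauer classes in the cohomology of a motive

This section proves a form of Tate's formula for an algebra acting on a motive over $k$. It assumes no conjecture on algebraic cycles.

Let $\mathrm{DM}(k)$ be Voevodsky's category with rational coefficients. For a compact object $M$, let $H_\ell^*(M)$ be its $\ell$-adic realization, taken covariantly. Compact objects and their morphisms descend to finite fields. So for sufficiently divisible $t$, the geometric Frobenius $F_t$ of $\mathbb F_{q^t}$ acts on $H^*_\ell(M)$, independently of the model. It acts on $\mathbb Q_\ell(-1)$ by $q^t$.

**Proposition 3.1.** *Let $M\in\mathrm{DM}(k)$ be compact, let $\mathcal A\to\mathrm{End}(M)$ be a homomorphism of $\mathbb Q$-algebras, and let $X$ be a simple module of $\mathcal A$. Put $m(X)=\sum_j(-1)^j[H^j_\ell(M)\otimes\mathbb C:X]$.*

*(i) The integer $m(X)$ is independent of $\ell$ and of the identification $\overline{\mathbb Q}_\ell\cong\mathbb C$, and $m({}^\sigma X)=m(X)$. If $m(X)\ne0$, then $\mathbb Q(X)$ is a number field.*

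*Now let $v$ be a finite place of a number field $E\supseteq\mathbb Q(X)$.*

*(ii) If $v\nmid p$, then $m(X)\cdot\mathrm{inv}_vo_E(X)=0$.*

*(iii) Let $v\mid p$. Suppose that for every sufficiently divisible $t$ some $a_t\in\mathcal A$ acts on $X$ by a scalar $\gamma_t$, and that $F_t^{-1}a_t$ is unipotent on $H^*_\ell(M)$. Then for sufficiently divisible $t$,*
$$m(X)\cdot\Big(\mathrm{inv}_vo_E(X)+[E_v:\mathbb Q_p]\,\frac{v(\gamma_t)}{v(q^t)}\Big)=0 .$$

We replace $M$ by a complex of Chow motives, on which all Weil cohomology theories have the same traces. Part (iii) then comes from Dieudonné's computation of the endomorphisms of an isocrystal.

*Proof.* (i) Let $M^\bullet$ be Bondarko's weight complex of $M$, a bounded complex of Chow motives on which $\mathcal A$ acts up to homotopy [Bon1, Bon2]. For a Weil cohomology theory $H$, apply $H$ termwise and let $H(M^\bullet)$ be the cohomology of the result, graded by total degree.

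The supertrace on $H(M^\bullet)$ of an endomorphism of $M^\bullet$ is an alternating sum of traces of correspondences. By the Lefschetz formula it is a rational number independent of $H$. The weight spectral sequence has second page $H_\ell(M^\bullet)$ and converges to $H_\ell^*(M)$, compatibly with $\mathcal A$ and $F_t$. So the supertrace of $\mathcal A$ on $H^*_\ell(M)$ is this same rational function.

Linear independence of characters now gives the first two assertions. If $m(X)\neq0$, then $X$ has only finitely many conjugates, which gives the third.

(ii) Take for $\ell$ the prime below $v$, and apply Lemma 2.1(iii) to each $H^j_\ell(M)\otimes_{\mathbb Q_\ell}E_v$.

(iii) Let $H_p$ be crystalline cohomology. The graded pieces of $H_p(M^\bullet)$ are isocrystals over $\breve{\mathbb Q}_p$. Each element of $\mathcal A$ is defined over a finite field, and $\mathcal A$ spans a finite-dimensional algebra in each realization. So we may choose $t$ such that $F=F_t$ commutes with $\mathcal A$ on $H^*_\ell(M)$ and on $H_p(M^\bullet)$.

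The Frobenius is an endomorphism of $M^\bullet$. So the argument of (i) shows that the polynomial algebra $\mathcal A[F]$ has the same supertrace on these two spaces.

Let $X'$ be $X$ with $F$ acting by $\gamma_t$. Its image algebra is $A_X$. By hypothesis, $F$ acts by $\gamma_t$ on every constituent of $H_\ell^*(M)$ whose underlying module is $X$. Hence $X'$ has total multiplicity $m(X)$ in $H_p(M^\bullet)$.

Tensor $H_p(M^\bullet)$ over $\mathbb Q_p$ with $E_v$, and take a composition series of isocrystals with an action of $\mathcal A[F]\otimes E_v$. Let $P$ be a factor whose fibre, at a geometric point of $\breve{\mathbb Q}_p\otimes E_v$, contains $X'$ with multiplicity $m'>0$. It suffices to prove the formula with $m'$ in place of $m(X)$.

The endomorphism algebra of an isocrystal is finite-dimensional over $\mathbb Q_p$. As $P$ is a simple object, the image of $\mathcal A[F]\otimes E_v$ in it is a simple algebra, and it is therefore $A_X\otimes_EE_v$. Thus the fibre of $P$ is $X'^{\,m'}$, and $F$ acts on $P$ by $\gamma_t$. On a model over $\mathbb F_{q^t}$, the operator $F$ is the $\log_p(q^t)$-th power of the crystalline Frobenius. So $P$ has the single slope $\lambda=v(\gamma_t)/v(q^t)$.

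By Dieudonné's theorem, the algebra $D$ of $E_v$-linear endomorphisms of the isocrystal $P$ is central simple over $E_v$, of degree $m'\dim X$ and invariant $-[E_v:\mathbb Q_p]\lambda$. (This computation is carried out in [Xu, proof of Proposition B.2(iii)].) The centralizer of $A_X\otimes E_v$ in $D$ is central simple of degree $m'$ and has class $[D]-[A_X\otimes E_v]$. Hence $m'$ kills this class. ∎

## 4. The finite places

This section proves Theorem B. We construct a motive whose cohomology contains $X_V(\varphi,\eta)\boxtimes\pi'^J\boxtimes Y_\pi$ with total multiplicity $m_\eta(\pi,\pi')$, and we compute its Frobenius.

### 4.1. Motivic Hecke operators

Write $\mathcal D(-)$ for Scholze's motivic sheaves with rational coefficients. They form a six-functor formalism of finitary sheaves on small v-stacks. Let $C$ be the completion of an algebraic closure of $K$. We use the following results.

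**Theorem 4.1** (Scholze [Sch1, §1], [Sch2, §§3–6])**.**

*(a) We have $\mathcal D(\mathrm{Spd}\,k)=\mathrm{DM}(k)$. A nearby cycles functor $\Psi$ identifies $\mathcal D(\mathrm{Spd}\,C)$ with the category of pairs $(M,N)$, where $M\in\mathrm{DM}(k)$ and $N\colon M\to M(-1)$ is locally nilpotent. Pullback from $k$ is $M\mapsto(M,0)$, and the compact objects are the dualizable ones. The category $\mathcal D(\mathrm{Div}^1)$ consists of Weil–Deligne representations on objects of $\mathrm{DM}(k)$.*

*(b) The category $\mathcal D(\mathrm{Bun}_G^b)$ consists of the smooth representations of $G_b(K)$ on objects of $\mathrm{DM}(k)$. An object of $\mathcal D(\mathrm{Bun}_G)$ is suave (the analogue of ULA) if and only if, on each stratum, its invariants under all open pro-$p$ subgroups are compact.*

*(c) The geometric Satake equivalence holds for motivic sheaves, with the dual group whose simple root spaces are Tate twists. It gives Hecke operators on $\mathcal D(\mathrm{Bun}_G)$ with an action of one Weil–Deligne group for each leg. They are compatible with fusion and preserve suave objects.*

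*(d) Under $\ell$-adic realization these constructions give those of [FS].*

No square root of $q$ is needed in (c). A pair $(U,(d_i))$ as in Definition 1.2 gives a representation of the twisted dual group: we place the weight space of $(\lambda_i)$ in the Tate twist $-\frac12(d_i+\langle\delta,\lambda_i\rangle)$ along the $i$-th leg. The resulting Hecke operator realizes to $T_U$, with the action of $W^s$ multiplied by $\prod|w_i|^{-d_i/2}$.

We treat $V$ in the same way, with the integer $\epsilon$. Since $\sum d_i=\epsilon$, the maps $\alpha$ and $\beta$ respect the total Tate twists. So every excursion datum acts on the motivic operator $T_V$, and this action realizes to the Weil–Deligne form of (2.1).

Let $\pi$ and $\pi'$ be as in Theorem B, on $G_b(K)$ and $G_{b'}(K)$. Take $\Pi$ and $\Delta$ from Lemma 2.2. Choose an irreducible $V$ containing $\eta$, and an open pro-$p$ subgroup $J\subset G_{b'}(K)$ with $\pi'^J\neq0$. Let $\mathcal H$ be its rational Hecke algebra, and put
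$$M=\big(i_{b'}^*T_V\,i_{b!}\Pi\big)^J,\qquad\mathcal A=R_V\otimes\mathcal H\otimes\Delta .$$
By (b) and (c), $M$ is a compact object of $\mathrm{DM}(k)$ with an action of $\mathcal A$. By (d) and Lemmas 2.2 and 2.4, the simple module
$$X=X_V(\varphi,\eta)\boxtimes\pi'^J\boxtimes Y_\pi\quad\text{satisfies}\quad m(X)=m_\eta(\pi,\pi').\tag{4.1}$$

### 4.2. The Frobenius of the motive

Suppose that $\mathrm{Fr}^t$ is trivial in $\Gamma$. Let $x_t\in R_V$ be the datum with one leg, with $U=\mathrm{Ind}_{\hat G}^{{}^LG}V$, with the natural inclusion and projection, and with $w_1=\mathrm{Fr}^t$. It acts on $M$ as the element $\mathrm{Fr}^t$ of the Weil–Deligne group, and its value at $\varphi$ is $q^{t\epsilon/2}\varphi(\mathrm{Fr}^t)$.

**Proposition 4.2.** *For sufficiently divisible $t$, the operator $F_t^{-1}x_t$ is unipotent on $H^*_\ell(M)$.*

We first descend the shtuka space to a local field and compare the Galois action with the action of $W$ that comes from $\mathrm{Div}^1$. We then compare the Galois action with $F_t$ on the kernel of the monodromy operator.

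*Proof.* Let $\mathcal N\in\mathcal D(\mathrm{Spd}\,C)$ be the dualizable object $(M,N)$. Let $\mathrm{Sht}$ be the space over $C$ of modifications $f\colon\mathcal E_b\dashrightarrow\mathcal E_{b'}$ in the support of the Satake kernel $\mathcal S_V$. By base change,
$$\mathcal N=h_!(\Pi\otimes\mathcal S_V),\qquad h\colon\big[\mathrm{Sht}/(G_b(K)\times J)\big]\to\mathrm{Spd}\,C .$$

*Step 1: a model over a local field.* Write $\phi$ for the $q$-Frobenius, $\nu_b$ for the Newton cocharacter of $b$, and $\varpi$ for a uniformizer. Choose decent representatives $b$ and $b'$ [RZ, Definition 1.8]. Thus, for some $t_0$, they lie in $G(K_{t_0})$, where $K_{t_0}/K$ is unramified of degree $t_0$, and for every multiple $t$ of $t_0$,
$$b\,\phi(b)\cdots\phi^{t-1}(b)=u_b:=(t\nu_b)(\varpi),$$
and likewise for $b'$. As $b$ and $b'$ are basic, $u_b$ and $u_{b'}$ lie in the centre of $G(K)$. The central character of $\pi$ has finite order, so after enlarging $t_0$ they act trivially on $\Pi$.

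The bundles $\mathcal E_b$ and $\mathcal E_{b'}$, and their automorphisms, are defined over $\mathbb F_{q^{t_0}}$. So $\mathrm{Sht}$ with its group action descends to a finite extension $L$ of $K_{t_0}$ that splits $G$. The kernel $\mathcal S_V$ descends as well, since it is determined up to unique isomorphism by its restriction to the open Schubert cell. We obtain a dualizable model $\mathcal N_L$ of $\mathcal N$ over $\mathrm{Spd}\,L$, and hence a Galois action of $W_L$ on $H^*_\ell(M)$.

We claim that this is the action that comes from $\mathrm{Div}^1$. Let $w\in W_L$ have degree $t$. Both actions of $w$ are induced by automorphisms of $\mathrm{Sht}$ that leave $f$ unchanged as a $G$-valued function on the cover of the Fargues–Fontaine curve. The Galois automorphism lies over $w$. The other lies over the composite of $w$ with the power of the absolute Frobenius that makes it $k$-linear [FS, §IV.7].

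The absolute $q^t$-Frobenius of $\mathrm{Sht}$ replaces $f$ by $\phi^t(f)$. The equation $b'\phi(f)=fb$ gives
$$\phi^t(f)=u_{b'}^{-1}f\,u_b .$$
So the two automorphisms differ by an absolute Frobenius and by the action of the central element $(u_bu_{b'}^{-1})^{\pm1}$ of $G_b(K)$. They respect the same identification of $\mathcal S_V$, as one sees on the open cell. An absolute Frobenius acts trivially on étale cohomology, and the central element acts trivially on $\Pi$. This proves the claim. (Compare [RZ, Theorem 3.49].)

*Step 2: the kernel of monodromy.* Let $P$ be the fibre of $N\colon M\to M(-1)$, a compact motive. The map $P\to M$ defines a morphism $(P,0)\to\mathcal N$ over $\mathrm{Spd}\,C$. Its image in $H^*_\ell(M)$ is $\ker N$.

Choose a model of $P$ over a finite field. Motivic sheaves are finitary, so after enlarging $L$ the morphism descends to a morphism from the pullback of this model to $\mathcal N_L$. Its realization is therefore $W_L$-equivariant, where $\mathrm{Fr}^t$ acts on $H_\ell^*(P)$ by $F_t$ for sufficiently divisible $t$. The realization also commutes with $F_t$, because $P\to M$ descends to a finite field.

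Hence $\mathrm{Fr}^t$ and $F_t$ agree on $\ker N$. On $\ker N$ the Galois action and the Weil–Deligne action coincide, so Step 1 shows that $x_t=F_t$ there.

Finally, $NF_t=q^tF_tN$ because $N$ is a morphism of motives, and $Nx_t=q^tx_tN$ is the Weil–Deligne relation. So $F_t^{-1}x_t$ commutes with the nilpotent operator $N$ and is the identity on its kernel. It is therefore unipotent. ∎

### 4.3. Proof of Theorem B

Apply Proposition 3.1 to the module $X$ of (4.1). By Lemmas 2.2 and 2.3,
$${}^\sigma X=X_V({}^\sigma\varphi,{}^\sigma\eta)\boxtimes({}^\sigma\pi')^J\boxtimes Y_{{}^\sigma\pi}.$$
Take first $V$ and $\eta$ trivial and $\pi'=\pi$. Then $m(X)=1$, so $m({}^\sigma X)=1$, which says that ${}^\sigma\pi$ has parameter ${}^\sigma\varphi$. For general $\eta$ and $\pi'$, Proposition 3.1(i) now gives part (i), and also the first assertion of (ii).

By Lemmas 2.1(i) and 2.2, we have $o_E(X)=\kappa$. Proposition 3.1(ii) gives the formula away from $p$.

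The element $x_t$ acts on $X$ by $\gamma_t=q^{t\epsilon(\eta)/2}\eta(\varphi(\mathrm{Fr}^t))$, and $v(\gamma_t)/v(q^t)=s_v(\varphi,\eta)$. So Propositions 4.2 and 3.1(iii) give the formula above $p$. ∎

## 5. The real places

This section completes the proof of Theorem A. At a real place each class in (1.2) is the sign of a bilinear form, and Verdier duality relates the three signs.

**Proposition 5.1.** *In the situation of Theorem A(i), let $v$ be a real place of $E$, and suppose that $m$ is odd. Then*
$$\mathrm{inv}_v\big(o_E(\pi')-o_E(\pi)+o_E(\varphi,\eta)\big)=\epsilon(\eta)/2 .$$

*Proof.* By Theorem B(i) we may conjugate the data so that $v$ is given by the inclusion $E\subset\mathbb R$. By Lemma 2.5(ii), $\pi$ and $\pi'$ are unitary. Their characters are real, so they are self-dual. The invariant bilinear form on $\pi$ has sign $c(\pi)=(-1)^{2\,\mathrm{inv}_vo_E(\pi)}$, and likewise for $\pi'$ [PR, Lemma 2.1].

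Choose an irreducible $V$ containing $\eta$, and write $X_\eta=X_V(\varphi,\eta)$.

*Step 1: the sign of the enhanced parameter.* Let $\mathsf C$ be the Chevalley involution of $\hat G$ that inverts the torus and sends each simple root vector to minus the opposite root vector. It commutes with $\Gamma$, and $\{g:\mathsf C(g)=\bar g\}$ is a maximal compact subgroup of ${}^LG(\mathbb C)$. By Lemma 2.5(i) we may assume that $\varphi$ takes values in this subgroup.

Write $U^*$ for the dual of $U$ twisted by $\mathsf C$. The contravariant form on $V$ is symmetric and positive definite, and it identifies $V$ with $V^*$.

In $R_V\otimes\mathbb R$, rescale the generators so as to remove the factors $|w_i|^{-d_i/2}$. Define an anti-involution $*$ of this free algebra by sending the generator $(U,\alpha,\beta,(w_i))$ to $(U^*,{}^t\beta,{}^t\alpha,(w_i^{-1}))$. Then
$$x^*(\varphi)={}^tx(\mathsf C\varphi)={}^t\overline{x(\varphi)} .$$
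Thus $X_\eta$, which embeds in $V_{\mathbb C}$, has a positive definite Hermitian form $\langle\ ,\ \rangle$ for which $x^*$ is adjoint to $x$.

As $X_\eta$ has real traces, it has an antilinear endomorphism $j$ that commutes with $R_V$ and satisfies
$$j^2=c(X_\eta):=(-1)^{2\,\mathrm{inv}_vo_E(\varphi,\eta)}.$$
The Hermitian form is unique up to a scalar, so $j$ is antiunitary. Hence $\langle u,ju'\rangle$ is a bilinear form of sign $c(X_\eta)$ for which $x^*$ is adjoint to $x$.

*Step 2: the sign of the Hecke translate.* By Lemma 2.5(ii), the sheaf $A=i_{b!}\pi$ equals $i_{b*}\pi$. So it is Verdier self-dual, by a pairing of sign $c(\pi)$. Since $\pi$ has a stable $\ell$-adic lattice, we may compute in the étale formalism, where
$$T_UA=h_{2!}(h_1^*A\otimes\mathcal S_U).$$
Here $h_1$ and $h_2$ are the projections of the Hecke stack, which are proper on the support of $\mathcal S_U$.

The relative Verdier dual of $\mathcal S_U$ is $\mathcal S_{U^*}$, naturally in $U$ and compatibly with fusion [FS, Propositions VI.8.2 and VI.12.1]. The involution used there differs from $\mathsf C$ by conjugation by an element of $\hat G^\Gamma$, built from the Tits lift of the longest Weyl element and from $\delta(\sqrt{-1})$. This does not affect the statement.

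Cup product and the trace map therefore give a perfect $W^s$-invariant pairing between $T_UA$ and $T_{U^*}A$ (cf. [FS, Theorem IX.2.2]). It is natural in $U$ and compatible with restriction to the diagonal. For the resulting pairing on $T_VA$, the adjoint of $T_\beta\circ(w_i)\circ T_\alpha$ is $T_{{}^t\alpha}\circ(w_i^{-1})\circ T_{{}^t\beta}$. In other words, $x^*$ is adjoint to $x$.

The pairing on $\mathcal S_V$ is determined by its restriction to the open cell. There it is the product $\overline{\mathbb Q}_\ell[d]\otimes\overline{\mathbb Q}_\ell[d]\to\overline{\mathbb Q}_\ell[2d]$, where $d\equiv\epsilon(\eta)\pmod 2$ is the dimension of the cell. This product has sign $(-1)^d$.

So the modules $P^j=H^j(i_{b'}^*T_VA)^J$ and $P^{-j}$ are in perfect duality, compatibly with $*$ and with the usual anti-involution of the Hecke algebra. The form on $P^0$ has sign $c(\pi)(-1)^{\epsilon(\eta)}$.

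*Step 3: comparison.* The simple module $X_\eta\boxtimes\pi'^J$ is self-dual of sign $c(X_\eta)c(\pi')$. It has the same multiplicity in $P^j$ and $P^{-j}$. Since $m$ is odd, Lemma 2.4 shows that its multiplicity in $P^0$ is odd.

Let $Q\subset P^0$ be a maximal isotropic submodule. The multiplicity in $Q^\perp/Q$ is still odd. Every simple submodule of $Q^\perp/Q$ is nondegenerate, so $Q^\perp/Q$ is an orthogonal sum of simple modules. One of them is $X_\eta\boxtimes\pi'^J$, which therefore has the sign of $P^0$. Hence
$$c(X_\eta)\,c(\pi')=c(\pi)\,(-1)^{\epsilon(\eta)},$$
which is the assertion. ∎

*Proof of Theorem A.* By Lemma 2.5(ii), Theorem B applies to $\pi$. By Lemma 2.5(i), the scalar $\eta(\varphi(\mathrm{Fr}^t))$ is a root of unity, so $s_v(\varphi,\eta)=\epsilon(\eta)/2$.

The class $\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}]$ has invariant $[E_v:\mathbb Q_p]/2$ above $p$, invariant $1/2$ at the real places, and invariant $0$ elsewhere. So the class in (i) has trivial invariant at every finite place by Theorem B(ii). It has trivial invariant at every real place by Proposition 5.1 if $m$ is odd, and trivially if $m$ is even. A class in $\mathrm{Br}(E)$ is determined by its invariants, which proves (i).

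If $\eta$ is a character, Lemma 2.5(iii) gives a unique $\pi'$ with $m\ne0$, and $m=\pm1$. By Theorem B(i), every automorphism that fixes $\pi$ and $(\varphi,\eta)$ fixes $\pi'$. So $\mathbb Q(\pi')\subseteq\mathbb Q(\pi)\,\mathbb Q(\varphi,\eta)$, and (ii) follows from (i). ∎

## 6. Generic representations and classical groups

Theorem A compares two members of a packet. In this section we take the generic member as a base point, and we compute $o_E(\varphi,\eta)$ for general linear and classical groups.

### 6.1. Generic representations

Let $G$ be quasi-split, and let $\psi$ be a generic character of the unipotent radical of a Borel subgroup. We say that the Whittaker datum is *rational* if the maximal torus has a cocharacter $\xi$, defined over $K$, that pairs to $1$ with every simple root. This holds for adjoint groups, for $\mathrm{GL}_n$ and for odd unitary groups. The following argument is standard (cf. [Suz, Lemma 4.0.4]).

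**Lemma 6.1.** *Suppose that the Whittaker datum is rational. Let $\pi$ be a $\psi$-generic representation of $G(K)$ whose field of rationality is a number field $E$. Then the conjugates of $\pi$ are $\psi$-generic, and $o_E(\pi)=0$.*

*Proof.* Let $c_\sigma\in\mathbb Z_p^\times$ be the cyclotomic character of $\sigma$. Consider the compact induction of $\psi^{-1}$ with coefficients in $\mathbb Q(\mu_{p^\infty})$. The formula
$$(\sigma f)(g)=\sigma\big(f(\xi(c_\sigma)^{-1}g)\big)$$
defines a semilinear Galois action on it, which has open stabilizers and commutes with $G(K)$. So the compact induction has a form $\mathcal W$ over $\mathbb Q$.

The coinvariants $(\mathcal W\otimes\Pi)_{G(K)}$ form a $\Delta$-module over $\mathbb Q$ whose complexification is the twisted Jacquet module of $\Pi\otimes\mathbb C$. By uniqueness of Whittaker models, $Y_\pi$ occurs in it exactly once, and hence so do its conjugates. Lemmas 2.1(iii) and 2.2 finish the proof. ∎

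**Corollary 6.2.** *Let $\pi$ be as in Theorem A and Lemma 6.1. Suppose that $\mathrm{Act}_\eta\pi$ is a shift of a representation $\pi_\eta$, as it is when $\eta$ is a character. Then for $E=\mathbb Q(\pi)\,\mathbb Q(\varphi,\eta)$,*
$$o_E(\pi_\eta)+o_E(\varphi,\eta)=\epsilon(\eta)\,\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}].$$
*Suppose moreover that $\pi$ is the only $\psi$-generic representation of $G(K)$ with parameter $\varphi$, and that $\eta\mapsto\pi_\eta$ is defined and injective on all irreducible $\eta$. Then $E=\mathbb Q(\pi_\eta)=\mathbb Q(\varphi,\eta)$.*

*Proof.* Theorem B(i) shows that $\mathbb Q(\pi_\eta)\subseteq E$, and the formula follows from Theorem A and Lemma 6.1.

Under the further hypotheses, an automorphism $\sigma$ that fixes $\pi_\eta$ or $(\varphi,\eta)$ fixes $\varphi$. It therefore fixes $\pi$, by Lemma 6.1 and uniqueness. Theorem B(i) then gives ${}^\sigma\pi_\eta=\pi_{{}^\sigma\eta}$. So $\sigma$ fixes $\pi_\eta$ if and only if it fixes $(\varphi,\eta)$. ∎

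### 6.2. General linear groups

Let $\pi$ be a supercuspidal representation of $\mathrm{GL}_n(K)$ with central character of finite order, and let $\eta$ be the identity character of $S_\varphi=\mathbb C^\times$. The Hecke operator of the standard representation is computed by the Lubin–Tate tower, and it raises the invariant of the inner form by $1/n$ [FS, proof of Theorem IX.7.4].

For $h\ge1$ prime to $n$, the representation $\pi_{\eta^h}$ therefore lives on the division algebra of invariant $h/n$. It has parameter $\varphi$, so it is the Jacquet–Langlands transfer $\rho^{(h)}$ of $\pi$ [HKW, Theorem 6.6.1].

Take for $V$ the $h$-th tensor power of the standard representation. The module $X_V(\varphi,\eta^h)$ is $V_{\mathbb C}$. Up to rational scalars, elements of $R_V$ realize on it the irreducible representation $\tau^{\boxtimes h}$ of $W^h$. Hence $o_E(\varphi,\eta^h)=h\,o_E(\tau)$, and Corollary 6.2 gives, for $E=\mathbb Q(\pi)$,
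$$o_E(\rho^{(h)})+h\,o_E(\tau)=h(n-1)\,\mathrm{res}_{E/\mathbb Q}[B_{p,\infty}].\tag{6.1}$$
This is [Xu, Conjecture 6.3]. For $h=1$ it is (1.1) for central characters of finite order.

### 6.3. Proof of Theorem C

We first check the hypotheses of Corollary 6.2, and then identify the image algebra of $(\varphi,\eta_I)$ with a corestriction.

*The packet.* The endoscopic classification [Art, Mok, KMSW, Ish] gives a Vogan packet of $2^r$ representations on the two basic strata, labelled by the characters of $S_\varphi$. Exactly one member on the stratum $b=1$ is generic [Ato].

The Fargues–Scholze parameter is the semisimplification of the classical parameter [DHKZ, §1.3]. A classical parameter that is nontrivial on $\mathrm{SL}_2$ has a semisimplification with infinite centralizer. So the Vogan packet is the set of all representations with parameter $\varphi$. By Lemma 2.5(iii), the group of characters of $S_\varphi$ acts on it through the functors $\mathrm{Act}_\eta$.

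Consider a member on the nontrivial stratum with label $\chi$. By [HKW, Theorem 1.0.2 and Proposition 6.4.5], its image under the Hecke operator of the standard representation, or of its dual, contains the member with label $\chi\eta_{\{i\}}$ for every $i$. So the action is transitive, and by counting it is simply transitive.

Corollary 6.2 therefore applies, with $E=\mathbb Q(\pi_I)=\mathbb Q(\varphi,\eta_I)$. The parameter $\varphi$ is determined by $\bigoplus_i\tau_i$ [GGP, Theorem 8.1], and ${}^\sigma\varphi$ corresponds to $\bigoplus_i{}^\sigma\tau_i$. This gives the description of $E$. Since $z=(-1)^{n-1}$, we have $\epsilon(\eta_I)\equiv|I|(n-1)\pmod2$.

*The image algebra.* Put $s=|I|$, and let $V$ be the $s$-th tensor power of the standard representation. Let $\Omega$ be the set of bijections $\omega\colon\{1,\dots,s\}\to I$. Then
$$X_V(\varphi,\eta_I)=\bigoplus_{\omega\in\Omega}\tau_{\omega(1)}\otimes\dots\otimes\tau_{\omega(s)}\cong\mathbb C[\Omega]\otimes\bigotimes_{i\in I}\tau_i .$$
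Up to rational scalars, elements of $R_V$ realize the natural action of $W_{K'}^s\rtimes\mathfrak S_s$ on this space. This action is irreducible because the $\tau_i$ are distinct. So the image algebra $A$ is the $E$-span of these operators.

The image of $E[W_{K'}]$ in $\prod_{i\in I}\mathrm{End}(\tau_i)$ is an $E$-form of that product. It is the product, over the orbits in $I$, of the image algebras of the $\tau_i$ over $E_i$. The corresponding Galois action on the product induces one on $\bigotimes_{i\in I}\mathrm{End}(\tau_i)$. By the definition of corestriction, its fixed algebra $A'$ has class $\sum_i\mathrm{cores}_{E_i/E}\,o_{E_i}(\tau_i)$.

Let the Galois group act on $\mathrm{End}(\mathbb C[\Omega])$ through its action on $\Omega$ and on the scalars. The fixed algebra is $M_{s!}(E)$. The group $\mathfrak S_s$ acts only on the factor $\mathbb C[\Omega]$, and an element $(w_1,\dots,w_s)$ acts by
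$$\sum_\omega e_\omega\otimes\bigotimes_{i\in I}\tau_i(w_{\omega^{-1}(i)}),$$
where $e_\omega$ is the projector onto the line of $\omega$. All these operators are Galois invariant. Hence $A\subseteq M_{s!}(E)\otimes_EA'$, with equality by dimension. So $o_E(\varphi,\eta_I)=[A']$, and Corollary 6.2 gives the formula. ∎

**Remark 6.3.** In the orthogonal case each $\varphi_i$ has even dimension $n_i$ and trivial determinant. Let $\rho_i$ be the corresponding representation of the division algebra of invariant $1/n_i$. Combining Theorem C with (6.1) gives
$$o_E(\pi_I)=\sum_i\mathrm{cores}_{E_i/E}\,o_{E_i}(\rho_i).$$
So the Schur algebras of the orthogonal group are assembled from those of division algebras. Our labels $I$ come from the spectral action. For their comparison with the endoscopic labels, see [Pen].

### 6.4. Proof of Example 1.3

Let $K=\mathbb Q_2$, and let $\varphi_1$ be the tame symplectic representation of [Xu, Example 5.5]. A generator of tame inertia acts on it by $\mathrm{diag}(\zeta_3,\zeta_3^{-1})$, and $\mathrm{Fr}$ acts by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Both $\varphi_1$ and $\varphi_1\otimes|\cdot|^{-1/2}$ have rational character. Their image algebras are $(-3,-1)_{\mathbb Q}$ and $(-3,-2)_{\mathbb Q}$.

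Let $L=\mathbb Q_2(\sqrt{-5})$, a ramified quadratic extension. By Hilbert's Theorem 90, $L^\times/\mathbb Q_2^\times$ is the group of elements of norm one, which is isomorphic to $\mathbb Z_2\times\{\pm1\}$. Its element of order two is the class of the unit $\sqrt{-5}$. So the unramified quadratic character of $L^\times$ is the fourth power of a character $\chi$ of $L^\times/\mathbb Q_2^\times$ of order $8$.

The induced representation $\theta=\mathrm{Ind}\,\chi$ is orthogonal, and the image of wild inertia is dihedral of order $8$. The traces of $\theta$ lie in $\mathbb Z$ in even degree and in $\sqrt2\,\mathbb Z$ in odd degree. Hence $\theta\otimes|\cdot|^{-1/2}$ has rational character. Its image algebra is $M_2(\mathbb Q)$, because the dihedral group already spans this algebra.

Put $\varphi_2=\theta\otimes\varphi_1$. It is symplectic. It is irreducible, since $\theta$ is irreducible on wild inertia and $\varphi_1$ is irreducible and tame. The twist
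$$\varphi_2\otimes|\cdot|^{-1/2}=(\theta\otimes|\cdot|^{-1/2})\otimes\varphi_1$$
has rational character, and its class is that of $(-3,-1)_{\mathbb Q}$.

Apply Theorem C to $\varphi=\varphi_1\oplus\varphi_2$ with $n=6$ and $I=\{1,2\}$. The character $\eta_I$ is trivial on the centre of $\hat G$, so $\pi_I$ is a representation of the split group $\mathrm{SO}_7(\mathbb Q_2)$. We obtain $\mathbb Q(\pi_I)=\mathbb Q$ and
$$o_{\mathbb Q}(\pi_I)=[(-3,-2)_{\mathbb Q}]+[(-3,-1)_{\mathbb Q}]=[(-3,2)_{\mathbb Q}].$$
This algebra is ramified exactly at $2$ and $3$. ∎

## 7. Questions

Three problems remain open. The first is the factor $m$ in Theorem A when $\dim\eta>1$. For a generic base point it disappears if $\mathrm{Act}_\eta\pi$ is irreducible, as Fargues and Scholze conjecture. The second concerns parameters with monodromy, to which Theorem B applies but for which the multiplicities are harder to compute.

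**Question 7.1.** For a discrete parameter that is nontrivial on $\mathrm{SL}_2$, do the relations of Theorem B determine the finite invariants of all members of the packet from those of one member?

The third problem concerns the motive itself. We computed its Frobenius eigenvalues, and the Tate conjecture would then identify it up to numerical equivalence.

**Question 7.2.** For a supercuspidal parameter, does the motive $M$ of §4.1 lie in the thick tensor subcategory of $\mathrm{DM}(k)$ generated by a supersingular elliptic curve and the Tate twists?
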